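\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gaussian}{\mathcal{N}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pt}{\mathbf{p}}
\newcommand{\mgtv}{\textsc{MultGaussianTV}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\polylog}{polylog}

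\title{The Total Variation Distance between Gaussians\\ in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total variation distance $D$ between two $n$-dimensional Gaussians has no
known closed form. Bhattacharyya, Feng and Srivastava showed how to approximate
it to relative error $\epsilon$ with
$n^3\epsilon^{-2}\polylog\frac{n}{\epsilon D}$ arithmetic operations and two
exact diagonalizations. We give a deterministic algorithm that uses
$n^{\omega+o(1)}+O(\log^2\frac1\epsilon\log\log\frac1\epsilon)$ operations, where
$\omega$ is the exponent of matrix multiplication. It needs no diagonalization,
and its cost does not depend on $D$. On rational inputs, its bit complexity is
polynomial in the input length and $\log\frac1\epsilon$. We also prove that the
exponent of $n$ is optimal: in the same arithmetic model, even a randomized
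algorithm with constant error needs $\Omega(n^\omega)$ operations. The algorithm
rests on a dimension-free bound for the characteristic function of the
log-likelihood ratio, which shows that at each scale it oscillates with
essentially one frequency.
\end{abstract}

\section{Introduction}

How well can two probability distributions $P$ and $Q$ be told apart from one
sample? The answer is given by their \emph{total variation (TV) distance},
$\dtv(P,Q)=\sup_A|P(A)-Q(A)|$. Unlike the Hellinger distance or the relative
entropy, this quantity does not decompose over independent coordinates, and it
can be difficult to compute even when $P$ and $Q$ have short descriptions.

For products of discrete distributions, exact computation is \#P-hard
\citep{BGMMPV23}, but relative error $\epsilon$ can be achieved in time
polynomial in the dimension and $1/\epsilon$ \citep{FGJW23,FLL24,ABG26}.
\citet{BFS25} carried the algorithmic results over to multivariate Gaussians.
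They considered the following problem.

\begin{problem}[\mgtv]
\textbf{INPUT}: Vectors $\mu_1,\mu_2\in\R^n$, positive semi-definite matrices
$\Sigma_1,\Sigma_2\in\R^{n\times n}$, and $\epsilon\in(0,1)$.
\textbf{OUTPUT}: A number $z$ with $|z-D|\le\epsilon D$, where
$D=\dtv(\gaussian(\mu_1,\Sigma_1),\gaussian(\mu_2,\Sigma_2))$.
\end{problem}

Their main theorem solves \mgtv{} deterministically with
$n^3\epsilon^{-2}\polylog\frac n{\epsilon D}$ arithmetic operations and two calls
to an exact diagonalization oracle. The proof is a reduction to the discrete
problem, and this limits the accuracy that it can reach. A general algorithm for
discrete products whose bit complexity was polynomial in $\log(1/\epsilon)$ could
recover the exact answer, and so would solve a \#P-hard problem. It is natural to
ask whether Gaussians share this limitation, and what the true cost of \mgtv{}
is.

\subsection{Our Contribution}

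We show that the cost is that of matrix multiplication, up to a factor
$n^{o(1)}$, whether one asks for a single correct digit or for $n$ of them.

\paragraph{Computational model}
We use the real-RAM model of \citet{BFS25}, but without the diagonalization
oracle. Comparisons, the four arithmetic operations, square roots and logarithms
each count as one operation. A randomized algorithm may also toss a coin whose
bias it has computed. Throughout, $w\in(2,3]$ is a constant such that
$n\times n$ matrices can be multiplied in $O(n^w)$ operations, and $\omega$ is
the infimum of such constants. It is known that $\omega<2.372$ \citep{ADW25},
and a recent preprint gives $\omega\le9/4$ \citep{OAI26}. We measure accuracy by
\[
  k=\lceil\log_2(1/\epsilon)\rceil+12 .
\]

\paragraph{A High-Precision Algorithm}
Our first result, proved in Section~\ref{sec:alg}, improves the dependence on
$\epsilon$ exponentially and separates it from the dependence on $n$.

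\begin{theorem}\label{thm:main}
\mgtv{} can be solved deterministically with $O(n^w+k^2\log k)$ operations. If
$\Sigma_1$ and $\Sigma_2$ are diagonal and are specified by their diagonals, then
$O((n+k^2)\log^2k)$ operations suffice.
\end{theorem}

These bounds hold for all inputs. They do not involve $D$, the sizes of the
entries, or any condition number.

\paragraph{A Matching Lower Bound}
One might hope that randomness would make a rough estimate of $D$ cheaper than
dense linear algebra. In Section~\ref{sec:lower} we show that it does not.

\begin{theorem}\label{thm:lower}
Let $n\ge4$ and $0<c<1/2$. Consider the inputs for which $\mu_1=0$, the matrices
$\Sigma_1=\Sigma_2$ are positive definite, and $D\in[c/9,c]\cup[1-c,1]$. Suppose
that on each of them a randomized algorithm, with probability at least $2/3$,
halts within $N$ operations and names the interval that contains $D$. Then
\[
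  N\ge\frac1{24}\Big\lfloor\frac{n-1}{3}\Big\rfloor^{\omega}.
\]
This remains true if the algorithm may use arbitrary real constants, and may
evaluate at unit cost any function that is analytic on $\R$, such as $\exp$,
$\sin$ or $\mathrm{erf}$.
\end{theorem}

When $c<(1-\epsilon)/2$, a solution of \mgtv{} and one comparison distinguish the
two intervals. The two theorems therefore give the following.

\begin{corollary}
For $2^{-n}\le\epsilon<1$, both the deterministic and the randomized complexity
of \mgtv{} are $n^{\omega+o(1)}$.
\end{corollary}

\paragraph{The bit complexity model}
The logarithmic dependence on $1/\epsilon$ does not come from unit-cost
arithmetic on very long numbers. The next theorem is proved in
Appendix~\ref{app:bit}.

\begin{theorem}\label{thm:bit}
For rational inputs written in binary, \mgtv{} can be solved deterministically
with a number of bit operations that is polynomial in the input length and
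$\log(1/\epsilon)$.
\end{theorem}

\subsection{Discussion and Related Work}

Closed formulas that estimate $D$ within a constant factor were found by
\citet{DMR18} and \citet{AAL23}; \citet{AKVZ26} give such a formula for arbitrary
product measures. For arbitrary $\epsilon$, the best improvement on
\citet{BFS25} that we know of comes from the linear-time algorithm of
\citet{ABG26} for discrete products. Used as the last step of the reduction, it
yields a randomized algorithm with
$(n^2/\epsilon+n/\epsilon^2)\polylog\frac n{\epsilon D}$ operations and two
diagonalizations. Recent algorithms for mixtures of discrete products
\citep{BCFM26,Fu26} also have polynomial dependence on $1/\epsilon$, as does the
additive approximation of the Gaussian measure of a quadratic region by
\citet{DDS13}.

Inverting the characteristic function of a Gaussian quadratic form is a classical
numerical method \citep{Imh61,Dav73,AlN16}. The integral from which we start is
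the known Fourier representation of $\min\{x,y\}$; see, e.g., \citet{VZ12}.
\citet{LY26} use characteristic functions of log-likelihood ratios to approximate
TV distances between spin systems, querying a number of frequencies that is
polynomial in $1/\epsilon$. The difficulty in our setting is that the integrand
oscillates and may decay only polynomially. Following an idea of \citet{Fil28},
we factor out the oscillation and integrate it exactly against a polynomial. The
new ingredient is Lemma~\ref{lem:demod}. It shows that this can be done on
intervals of geometrically growing length, at a rate of convergence that is the
same for all pairs of Gaussians.

Reductions from matrix multiplication to other problems of linear algebra have a
long history \citep{BS83,Lic90,BKL91}; see \citet{Che26} for a recent one
concerning deterministic verification of products. Closest to
Theorem~\ref{thm:lower} is the work of \citet{And22}, which builds on
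\citet{AF22}. He shows that every nonzero polynomial vanishing on all matrices of
rank less than $r$ has border multiplicative complexity at least one sixth of the
border rank of $(r/4)\times(r/4)$ matrix multiplication. We borrow the plan of
passing to a leading term and reading off a matrix product. An algorithm that
takes square roots and logarithms need not compute any such polynomial, however,
so our argument is local and analytic, and collects information from many steps
of the computation.

\section{Preliminaries}

All logarithms are natural unless a base is shown. A complex number is stored as
a pair of reals, and $\ii=\sqrt{-1}$.

\paragraph{Matrices and Polynomials}
We need the following standard algorithms.

\begin{fact}[\citealp{BH74,IMH82,NP21}]\label{fact:la}
The rank, a maximal set of independent rows, the determinant, the inverse (if it
exists) and the characteristic polynomial of an $n\times n$ matrix can be computed
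deterministically with $O(n^w)$ operations.
\end{fact}

\begin{fact}[\citealp{ASU75,Bre76,GG13}]\label{fact:poly}
Let $f,g$ be complex polynomials of degree at most $N$, and let $u$ be a power
series with $u(0)=0$. With $O(N\log N)$ operations one can compute $fg$, the
shifted polynomial $f(\alpha+\beta x)$, and the first $N$ coefficients of
$1/(1+u)$, $\log(1+u)$ and $e^u$. With $O(N\log^2N)$ operations one can reduce
$f$ modulo each of several monic polynomials of total degree at most $N$.
\end{fact}

The fast Fourier transforms behind Fact~\ref{fact:poly} use roots of unity whose
order is a power of two. These are obtained by taking square roots.

\paragraph{Gaussian Distributions}
Identical inputs are recognized by comparing entries, so we assume $D>0$. Put
\[
  S=\tfrac12(\Sigma_1+\Sigma_2),\qquad H=\tfrac12(\Sigma_1-\Sigma_2),\qquad
  d=\mu_1-\mu_2 .
\]
The support of $\gaussian(\mu,\Sigma)$ is $\mu+\mathrm{range}(\Sigma)$. Two
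Gaussians with different supports are mutually singular, and then $D=1$. The
range of $S$ is the sum of the ranges of $\Sigma_1$ and $\Sigma_2$, so the
supports agree exactly when $\Sigma_1$, $\Sigma_2$, $S$ and $S+dd^T$ all have the
same rank. In that case, keep only the coordinates that index a maximal set of
independent rows of $S$. This projection is a bijection from the common support
onto the smaller coordinate space, so it preserves $D$. The whole step costs
$O(n^w)$ operations, or $O(n)$ for diagonal inputs. In Sections~\ref{sec:cf}
and~\ref{sec:alg} we may thus assume that $\Sigma_1$ and $\Sigma_2$ are positive
definite.

\paragraph{Exponentials and Moments}
For real $\theta$ and an integer $l\ge0$, let
$M_l(\theta)=\int_{-1}^1x^le^{\ii\theta x}\,dx$. Note that $|M_l|\le2$ and
$|M_l'|\le1$. The following proposition is proved in Appendix~\ref{app:exp}.

\begin{proposition}\label{prop:exp}
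Let $K\ge2$ be an integer.
\begin{enumerate}
\item For $y\in\C$, one can compute $e^y$ to relative error $2^{-K}$ with
$O(K+\log(2+|y|))$ operations.
\item For $\theta\in\R$, one can compute all of $M_0(\theta),\dots,M_K(\theta)$
to additive error $2^{-K}$ with $O(K\log K+\log(2+|\theta|))$ operations.
\end{enumerate}
\end{proposition}

\paragraph{Tensor Rank}
The \emph{rank} of a trilinear form in three groups of variables $X,Y,Z$ is the
least number of products $\ell_1(X)\ell_2(Y)\ell_3(Z)$ of linear forms that sum
to it. The next fact combines a theorem of \citet{Bin80} with the topological
description of border rank; see \citet[Chapters 15 and 20]{BCS97}.

\begin{fact}\label{fact:bini}
Let $X,Y,Z$ be $m\times m$ matrices of variables. If $\tr(Y^TXZ)$ is a
coefficientwise limit of trilinear forms of rank at most $R$, then
$R\ge m^\omega$.
\end{fact}

\section{The Characteristic Function}\label{sec:cf}

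In this section we write $D$ as a one-dimensional integral and prove the
estimates on the integrand that the algorithm uses. Let $p$ and $q$ be the
densities of the two Gaussians, let $L=\frac12\log(p/q)$, and define
\[
  \Phi(t)=\int_{\R^n}\sqrt{pq}\;e^{\ii tL}\quad(t\in\R),\qquad v=-\log\Phi(0).
\]
The number $v>0$ is the Bhattacharyya distance between the two distributions.

\begin{lemma}\label{lem:integral}
We have
\begin{equation}\label{eq:integral}
  D=\frac2\pi\int_0^\infty\frac{1-\re\Phi(t)}{1+t^2}\,dt .
\end{equation}
Moreover, $0\le1-\re\Phi(t)\le\min\{2,\,v(1+t^2)\}$ and
$\frac12e^{-2v}\le1-D\le e^{-v}$.
\end{lemma}

\begin{proof}
We have $1-D=\int\min\{p,q\}=\int\sqrt{pq}\,e^{-|L|}$. Substituting
$e^{-|x|}=\frac2\pi\int_0^\infty\frac{\cos tx}{1+t^2}\,dt$ and applying Fubini's
theorem gives \eqref{eq:integral}. Since $|\Phi|\le1$, the numerator lies in
$[0,2]$. From $\sqrt{pq}\cosh L=(p+q)/2$ and
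$1-\cos tx\le t^2x^2/2\le t^2(\cosh x-1)$ we get
\[
  1-\re\Phi(t)=\int\sqrt{pq}\,(\cosh L-\cos tL)
  \le(1+t^2)\int\sqrt{pq}\,(\cosh L-1)=(1+t^2)(1-e^{-v}),
\]
which is at most $v(1+t^2)$. Finally, $\min\{p,q\}\le\sqrt{pq}$ gives
$1-D\le e^{-v}$, and the Cauchy--Schwarz inequality gives
$e^{-2v}\le\int\min\{p,q\}\cdot\int\max\{p,q\}\le2(1-D)$.
\end{proof}

For the analysis only, choose linear coordinates in which $S=I$,
$H=\diag(a_1,\dots,a_n)$ and $d=(m_1,\dots,m_n)$. The two variances in coordinate
$r$ are then $1\pm a_r$, so $|a_r|<1$. Completing the square in each coordinate
of $\Phi(t)=\int p^{(1+\ii t)/2}q^{(1-\ii t)/2}$ shows that $\Phi=e^\psi$, where
\begin{equation}\label{eq:psi}
  \psi(z)=\sum_{r=1}^n\Big[\frac14\log(1-a_r^2)-\frac{\ii z}2\artanh a_r
  -\frac12\log(1-\ii a_rz)-\frac{(1+z^2)\,m_r^2}{8(1-\ii a_rz)}\Big].
\end{equation}
With principal logarithms, $\psi$ is holomorphic on $\re z>0$ and near the real
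axis. Put $b_r=(1-a_r^2)m_r^2/8\ge0$ and $V(t)=-\re\psi(t)$ for real $t$. The
identity $\frac{1+z^2}{1-\ii az}=1+\ii az+\frac{(1-a^2)z^2}{1-\ii az}$ yields
\begin{align}
  v&=\sum_r\Big[-\frac14\log(1-a_r^2)+\frac{m_r^2}8\Big],\label{eq:v}\\
  V(t)&=v+\sum_r\Big[\frac14\log(1+a_r^2t^2)+\frac{b_rt^2}{1+a_r^2t^2}\Big],
  \label{eq:V}\\
  \psi''(z)&=-\sum_r\Big[\frac{a_r^2/2}{(1-\ii a_rz)^2}
  +\frac{2b_r}{(1-\ii a_rz)^3}\Big].\label{eq:psi2}
\end{align}

The next estimate turns additive error into relative error. Up to the constant
it is contained in the work of \citet{DMR18} and \citet{AAL23}, but it also
follows quickly from \eqref{eq:integral}.

\begin{lemma}\label{lem:Dlower}
$D\ge\frac1{50}\min\{1,\sqrt v\}$.
\end{lemma}

\begin{proof}
Let $\sigma^2=\sum_r(a_r^2+m_r^2)$ and $s=\min\{1,\sigma\}$, so that $|a_r|\le s$.
By \eqref{eq:psi} and $\log x\ge1-1/x$,
\[
  V(t)=\sum_r\Big[\frac14\log\frac{1+a_r^2t^2}{1-a_r^2}
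  +\frac{(1+t^2)m_r^2}{8(1+a_r^2t^2)}\Big]
  \ge\sum_r\frac{(1+t^2)(a_r^2+m_r^2)}{8(1+a_r^2t^2)} .
\]
For $t\ge1/s$ we have $1+a_r^2t^2\le2s^2t^2$, and hence $V(t)\ge1/16$ and
$1-\re\Phi(t)\ge1-e^{-1/16}\ge1/17$. So \eqref{eq:integral} gives
$D\ge\frac2{17\pi}\arctan s\ge s/34$. If $\sigma^2\le1/2$, then \eqref{eq:v}
gives $v\le\sigma^2=s^2$. Otherwise $s\ge1/\sqrt2$. The claim follows in both
cases.
\end{proof}

We shall work on discs $|z-T|\le T/4$ with $T>0$. On such a disc, every real $a$
satisfies
\begin{equation}\label{eq:disc}
  |1-\ii az|\ge|1-\ii aT|-\tfrac14|a|T\ge\tfrac34\sqrt{1+a^2T^2}.
\end{equation}

\begin{lemma}\label{lem:crude}
We have $|\psi'(0)|\le v$. Further, $|\psi''|\le2v$ on the real axis, and
$|\psi''|\le5v$ on each disc $|z-T|\le T/4$ with $T>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi},
$\psi'(0)=\ii\sum_r[\frac12(a_r-\artanh a_r)-\frac18a_rm_r^2]$. Comparing power
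series gives $|a-\artanh a|\le-\frac12\log(1-a^2)$, so the first claim follows
from \eqref{eq:v}. Equation \eqref{eq:v} also shows that
$\sum_r(a_r^2/2+2b_r)\le2v$. Now use \eqref{eq:psi2}, \eqref{eq:disc} and
$2(4/3)^3<5$.
\end{proof}

The bound on $\psi''$ in Lemma~\ref{lem:crude} is too weak to control $e^\psi$ on
a large disc. The key observation is that $\psi$ can be far from linear on the
disc around $T$ only when $|\Phi(T)|$ is correspondingly small.

\begin{lemma}[One frequency per scale]\label{lem:demod}
Let $T>0$ and $\lambda=\im\psi'(T)$. For every complex $u$ with $|u|\le T/4$,
\[
  \big|e^{\psi(T+u)-\ii\lambda u}\big|\le e^{-V(T)/3}\le1 .
\]
\end{lemma}

\begin{proof}
Let
\[
  Q=\sum_r\frac{(a_r^2/2+2b_r)T^2}{1+a_r^2T^2}.
\]
Since $x/(1+x)\le\log(1+x)$, equation \eqref{eq:V} gives $Q\le2V(T)$.
Differentiating \eqref{eq:V} gives $0\le TV'(T)\le Q$. By \eqref{eq:psi2} and
\eqref{eq:disc}, we have $T^2|\psi''|\le\frac{64}{27}Q$ throughout the disc. As
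$\psi'(T)=-V'(T)+\ii\lambda$, Taylor's formula yields
\[
  \re\big(\psi(T+u)-\ii\lambda u\big)
  \le-V(T)+\frac Q4+\frac12\cdot\frac1{16}\cdot\frac{64}{27}\,Q
  \le-\frac{19}{54}V(T)\le-\frac{V(T)}3 .\qedhere
\]
\end{proof}

\section{TV-Distance between Gaussians}\label{sec:alg}

We now prove Theorem~\ref{thm:main}. We first describe $\psi$ in a form that can
be computed without eigenvalues. We then cut the integral \eqref{eq:integral}
into $O(k)$ pieces, and evaluate each piece from $O(k)$ Taylor coefficients.

\paragraph{Reduction to Two Polynomials}
Define
\[
  \chi_0(z)=\det(S-\ii zH),\qquad \chi_1(z)=\det(S+dd^T-\ii zH),\qquad
  \ell=\log\frac{\det\Sigma_2}{\det\Sigma_1}.
\]

\begin{lemma}\label{lem:poly}
The numbers $v,\ell$ and the coefficients of $\chi_0,\chi_1$ can be computed with
$O(n^w)$ operations. They satisfy
\begin{align}
  v&=\frac14\log\frac{(\det S)^2}{\det\Sigma_1\det\Sigma_2}+\frac18d^TS^{-1}d,
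  \label{eq:vcomp}\\
  \psi'(z)&=\frac{\ii\ell}4-\frac{\chi_0'(z)}{2\chi_0(z)}
  -\frac{d}{dz}\Big[\frac{1+z^2}8\Big(\frac{\chi_1(z)}{\chi_0(z)}-1\Big)\Big].
  \label{eq:psicomp}
\end{align}
\end{lemma}

\begin{proof}
We have $\chi_0(z)/\det S=\prod_r(1-\ii a_rz)$,
$\det\Sigma_1/\det S=\prod_r(1+a_r)$ and $\det\Sigma_2/\det S=\prod_r(1-a_r)$. By
the matrix determinant lemma,
\[
  \frac{\chi_1(z)}{\chi_0(z)}-1=d^T(S-\ii zH)^{-1}d=\sum_r\frac{m_r^2}{1-\ii a_rz}.
\]
Both identities now follow from \eqref{eq:psi}. The coefficients of $\chi_0$ are
read off from $\det S$ and the characteristic polynomial of $S^{-1}H$. Those of
$\chi_1$ are obtained in the same way with $S+dd^T$ in place of $S$.
Fact~\ref{fact:la} gives the cost.
\end{proof}

\paragraph{Partitioning the Integral}
We leave some slack in the parameters for later use in Appendix~\ref{app:bit}.
Let $\eta=2^{-k}$, and let $\bar v$ be any number in $[v,2v]$. If $\bar v\ge2k$,
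then $1-D\le e^{-k}\le\eta$ by Lemma~\ref{lem:integral}, and $1$ is a valid
output. So assume that $\bar v<2k$. Choose $\delta$ with
\[
  \tfrac12\eta\min\{1,\sqrt{\bar v}\}\le\delta\le\eta\min\{1,\sqrt{\bar v}\},
\]
and set $\gamma=\delta^2/\bar v$. Using Lemma~\ref{lem:Dlower}, we have
\begin{equation}\label{eq:params}
  \delta\le71\,\eta D,\qquad \frac{\eta^2}{8k}\le\gamma\le\eta^2 .
\end{equation}
Define
\begin{equation}\label{eq:grid}
  t_j=\Big(\frac97\Big)^j\frac\delta{\bar v},\qquad
  J=\min\{j:t_j\ge1/\delta\},\qquad
  K=\Big\lceil\log_2\frac{4J}{\gamma^2}\Big\rceil .
\end{equation}
Since $\delta t_0=\gamma$, we have $J=\lceil\log_{9/7}(1/\gamma)\rceil$, so both
$J$ and $K$ are $O(k)$. Making $D$ smaller moves the grid but does not add points
to it. This is why the running time does not depend on $D$.

For $0\le j<J$, the interval $[t_j,t_{j+1}]$ has midpoint $T_j=8t_j/7$ and
half-length $h_j=T_j/8$. Let
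\[
  \psi_j(x)=\psi(T_j+h_jx)-\psi(T_j),\qquad\theta_j=\im\psi_j'(0),
\]
and let $P_j$ be the Taylor polynomial of $\psi_j$ of degree $K$ at $0$. Note that
$|x|\le2$ corresponds to the disc $|z-T_j|\le T_j/4$.

Equation \eqref{eq:psicomp} determines $P_j$ and $\theta_j$ exactly. To find the
value $\psi(T_j)$, which involves the correct branch of $\log\chi_0$, we add up
increments along the grid:
\begin{equation}\label{eq:march}
  y_j=-v+\psi'(0)t_0+\sum_{j'<j}\big(P_{j'}(1)-P_{j'}(-1)\big)-P_j(-1).
\end{equation}

\begin{lemma}\label{lem:march}
For $0\le j<J$ we have $|y_j-\psi(T_j)|\le2\gamma$. Further, $|y_j|$ and
$|\theta_j|$ are $O(1/\gamma)$.
\end{lemma}

\begin{proof}
Since $h_j\le1/(7\delta)$, Lemma~\ref{lem:crude} gives
$|\psi_j''|\le5vh_j^2\le1/\gamma$ on $|x|\le2$. By Cauchy's estimate, the
coefficient of $x^l$ in $\psi_j$ has modulus at most $2^{1-l}/\gamma$ for
$l\ge2$. Therefore
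\[
  |\psi_j(\pm1)-P_j(\pm1)|\le2^{1-K}/\gamma\le\gamma/(2J).
\]
Also, $|\psi(t_0)+v-\psi'(0)t_0|\le vt_0^2\le\gamma$ by Lemma~\ref{lem:crude}.
Replacing the first two terms of \eqref{eq:march} by $\psi(t_0)$, and each
polynomial by the function it approximates, thus changes the sum by at most
$2\gamma$. The new sum telescopes to $\psi(T_j)$.

Lemma~\ref{lem:crude} also gives $|\psi(T_j)|\le v(1+T_j+T_j^2)$ and
$|\theta_j|\le vh_j(1+2T_j)$. Both are $O(v/\delta^2)=O(1/\gamma)$.
\end{proof}

\paragraph{Integrating over One Interval}
Define
\begin{equation}\label{eq:g}
  g_j(x)=\frac{h_j\,e^{\psi_j(x)-\ii\theta_jx}}{1+(T_j+h_jx)^2}
  =\sum_{l\ge0}g_{j,l}\,x^l ,
\end{equation}
so that
\[
  I_j:=\int_{t_j}^{t_{j+1}}\frac{\Phi(t)}{1+t^2}\,dt
  =e^{\psi(T_j)}\int_{-1}^1g_j(x)\,e^{\ii\theta_jx}\,dx .
\]
The coefficients $g_{j,0},\dots,g_{j,K}$ depend on $\psi_j$ only through $P_j$.

\begin{lemma}\label{lem:block}
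Suppose that $|y-\psi(T_j)|\le3\gamma$, and that
$|\tilde M_l-M_l(\theta_j)|\le2\gamma$ for $0\le l\le K$. Let $E=0$ if
$\re y\le-3K-1$, and otherwise let $E$ approximate $e^y$ to relative error
$\gamma$. Then the number
\[
  \tilde I_j=E\sum_{l=0}^Kg_{j,l}\tilde M_l
\]
satisfies $|\tilde I_j-I_j|\le28\gamma\kappa_j$, where $\kappa_j=2/(9T_j)$. The
same holds if $\psi$ is replaced throughout by the zero function.
\end{lemma}

\begin{proof}
Let $|x|\le2$ and $z=T_j+h_jx$. Then
$|1+z^2|=|z-\ii||z+\ii|\ge(\re z)^2\ge9T_j^2/16$. Lemma~\ref{lem:demod} therefore
gives
\begin{equation}\label{eq:gbound}
  |e^{\psi(T_j)}g_j(x)|\le\kappa_je^{-V(T_j)/3}\le\kappa_j .
\end{equation}
If $\re y\le-3K-1$, then $V(T_j)\ge3K$, and so
$|I_j|\le2\kappa_je^{-K}\le2\gamma\kappa_j$.

Otherwise $E=(1+\zeta)e^{\psi(T_j)}$ with
$|\zeta|\le e^{3\gamma}(1+\gamma)-1\le5\gamma$. Hence
\[
  |(1+\zeta)\tilde M_l-M_l(\theta_j)|\le5\gamma(2+2\gamma)+2\gamma\le13\gamma .
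\]
By \eqref{eq:gbound} and Cauchy's estimate,
$|e^{\psi(T_j)}g_{j,l}|\le2^{-l}\kappa_j$. Integrating term by term, we obtain
\[
  |\tilde I_j-I_j|\le13\gamma\sum_{l\le K}2^{-l}\kappa_j
  +2\sum_{l>K}2^{-l}\kappa_j\le28\gamma\kappa_j .
\]
The only property of $\psi$ used here is \eqref{eq:gbound}, which also holds for
the zero function.
\end{proof}

\paragraph{The Final Algorithm}
After the reduction to positive definite covariance matrices, the algorithm
proceeds as follows.
\begin{enumerate}
\item Compute $v,\ell,\chi_0,\chi_1$ and choose $\bar v$. If $\bar v\ge2k$,
return $1$.
\item Choose $\delta$, and compute the parameters \eqref{eq:grid}.
\item For each $j<J$, compute $P_j$ and $\theta_j$ from \eqref{eq:psicomp}.
\item For each $j<J$, compute $y_j$ from \eqref{eq:march} and
$g_{j,0},\dots,g_{j,K}$ from \eqref{eq:g}. Use Proposition~\ref{prop:exp} to form
the number $\tilde I_j$ of Lemma~\ref{lem:block} with $y=y_j$. Let $\tilde I_j^0$
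be the corresponding number for the zero function; it approximates
$\int_{t_j}^{t_{j+1}}dt/(1+t^2)$.
\item Return $C\re\sum_{j<J}(\tilde I_j^0-\tilde I_j)$, where $C$ approximates
$2/\pi$ to relative error $\eta$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with correctness. By Lemma~\ref{lem:integral}, the ranges $t<t_0$ and
$t>t_J$ contribute at most $vt_0\le\delta$ and $2/t_J\le2\delta$, respectively,
to the integral in \eqref{eq:integral}. A geometric sum gives
$\sum_j\kappa_j\le1/t_0$. By Lemmas~\ref{lem:march} and~\ref{lem:block}, each of
$\sum_j\tilde I_j$ and $\sum_j\tilde I_j^0$ therefore has error at most
$28\gamma/t_0=28\delta$. With \eqref{eq:params}, this shows that
\[
  \Big|\frac2\pi\re\sum_{j<J}(\tilde I_j^0-\tilde I_j)-D\Big|
  \le\frac2\pi\cdot59\,\delta\le2700\,\eta D .
\]
After $2/\pi$ is replaced by $C$, the error is at most
$2^{12}\eta D\le\epsilon D$.

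We now count operations. Step~1 costs $O(n^w)$. Steps~2 and~5 cost $O(k)$, using
Machin's series for $\pi$. In Step~3, for each $j$ we shift $\chi_0$ and $\chi_1$
to $T_j+h_jx$ and perform a constant number of power series operations modulo
$x^{K+1}$. These are legitimate because $\chi_0$ has no real zeros, and by
Fact~\ref{fact:poly} they cost $O(n\log n+k\log k)$. Step~4 costs $O(k\log k)$
for each $j$, by Fact~\ref{fact:poly}, Proposition~\ref{prop:exp} and the size
bounds in Lemma~\ref{lem:march}. The total is $O(n^w+kn\log n+k^2\log k)$. The
middle term is $O(n^w)$ if $k\le n$, and is at most $k^2\log k$ otherwise.

For diagonal inputs, $a_r=H_{rr}/S_{rr}$ and $m_r^2=d_r^2/S_{rr}$. Thus $v$ and
$\psi'(0)$ can be computed with $O(n)$ operations, and it remains to find the
polynomials $P_j$. By \eqref{eq:psi}, they are additive over the coordinates.
Split the coordinates into $\lceil n/k^2\rceil$ groups of size at most $k^2$. For
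one group, add the fractions $m_r^2/(1-\ii a_rz)$ along a balanced binary tree,
without cancelling common factors. This gives the polynomials $\chi_0,\chi_1$ of
the group, up to a common scalar, with $O(k^2\log^2k)$ operations. Reduce both
modulo $(z-T_j)^{K+1}$ for all $j<J$, at the same cost. The contribution of the
group to each $P_j$ is then obtained from the remainders with $O(k\log k)$
operations. Summing over the groups gives $O((n+k^2)\log^2k)$.
\end{proof}

\begin{remark}
The same algorithm approximates the overlap $1-D$, which is twice the error of
the optimal test under equal priors. By Lemma~\ref{lem:integral}, the number
$\epsilon'=\epsilon\,2^{-1-\lceil3\bar v\rceil}$ satisfies
$\epsilon'\le\epsilon(1-D)$ and
$\log(1/\epsilon')=O(\log\frac2{\epsilon(1-D)})$. Running the algorithm with
$\epsilon'$ gives both $D$ and $1-D$ to relative error $\epsilon$.
\end{remark}

\section{The Lower Bound}\label{sec:lower}

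In this section we prove Theorem~\ref{thm:lower}. The starting point is that $D$
is discontinuous at singular covariance matrices, so a correct algorithm must
meet a vanishing intermediate value there. We follow these values while raising
the rank of the input one step at a time. A weighted sum of their logarithms will
turn out to contain the matrix multiplication tensor in its third derivative.
The notation of this section is independent of that of the previous two.

Fix an algorithm as in the theorem. We encode instances by symmetric matrices
\[
  W=\begin{pmatrix}h&\mu^T\\ \mu&\Sigma\end{pmatrix}\in\R^{(n+1)\times(n+1)} .
\]
To run the algorithm on $W$ means to run it on $\mu_1=0$, $\mu_2=c\mu$ and
$\Sigma_1=\Sigma_2=\Sigma$. We allow every symmetric $W$, by agreeing that the
algorithm stops without an answer after $N$ operations or at an undefined
operation, and that coin biases are clipped to $[0,1]$. A string
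$\rho\in\{0,1\}^N$ of coin outcomes then determines a \emph{run} on each $W$.

\paragraph{Regular and Singular Runs}
The \emph{critical operand} of a step $x/y$, $\sqrt y$ or $\log y$ is $y$, and
that of a comparison is the difference of the two numbers compared. Other steps
have none. Follow the run of $\rho$ on $W$. Suppose that each critical operand
met so far, as a function of the input, is either nonzero at $W$ or identically
zero near $W$. Then all inputs near $W$ have taken the same steps, and all the
values computed are analytic near $W$.

\begin{definition}
The string $\rho$ is \emph{regular} at $W$ if this situation persists until the
run stops. Otherwise $\rho$ is \emph{singular} at $W$, and the first critical
operand that vanishes at $W$, but not identically near $W$, is its
\emph{obstruction}. We write $\mathcal F_\rho(W)$ for the list of critical
operands that are not identically zero near $W$, up to and including the
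obstruction if there is one.
\end{definition}

The members of $\mathcal F_\rho(W)$ are analytic near $W$. When $W$ is moved
slightly, a regular string stays regular, and an obstruction stays at the same
step, moves to a later step, or disappears. By the identity theorem, no member of
$\mathcal F_\rho(W)$ is lost.

Put $m=\lfloor(n-1)/3\rfloor$ and $s=n+1-2m$, so that $s\ge m+2$. Symmetric
matrices whose leading $2m\times2m$ block $A$ is positive definite have analytic
coordinates $(\xi,G)$, where $\xi=(A,B)$, $G$ is a symmetric $s\times s$ matrix,
and
\[
  W=\begin{pmatrix}A&B\\B^T&G+B^TA^{-1}B\end{pmatrix}.
\]
We further write $G=\sum_{j=1}^s\tau_ju_ju_j^T$, and let $U$ be the matrix with
columns $u_1,\dots,u_s$. A \emph{point} is a triple $\pt=(\xi,U,\tau)$ with
\begin{equation}\label{eq:region}
  \tfrac13I\prec A\prec2I,\qquad A_{12}>\tfrac12,\qquad\|B\|<1,\qquad
  \|U-I\|<\tfrac12 .
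\end{equation}
These conditions define a nonempty bounded open set of pairs $(\xi,U)$. The point
has \emph{level} $r$ if $\tau_1,\dots,\tau_r>0$ and $\tau_{r+1}=\dots=\tau_s=0$.
The corresponding matrix $W(\pt)$ is then positive semi-definite of rank $2m+r$.
We say that $\rho$ is regular or singular at $\pt$ if it is so at $W(\pt)$.

\begin{lemma}\label{lem:singular}
At every point of level $m$, some string $\rho$ is singular.
\end{lemma}

\begin{proof}
Let $W$ be the matrix of such a point, and suppose that all strings are regular
at $W$. Near $W$, the probability of the answer ``$D\ge1-c$'' is then a fixed
finite sum of products of continuous coin probabilities, so it is continuous. We
obtain a contradiction by finding instances of both kinds arbitrarily close to
$W$.

For positive definite $\Sigma$ we have $D=\Pr[|\gaussian(0,1)|\le x/2]$, where
$x^2=c^2\mu^T\Sigma^{-1}\mu$. Consider $W+\theta I\succ0$ for small $\theta>0$.
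By the Cauchy--Schwarz inequality, positivity of the Schur complement, and
\eqref{eq:region},
\[
  \frac18<\frac{A_{12}^2}{A_{22}+\theta}\le\mu^T(\Sigma+\theta I)^{-1}\mu
  <A_{11}+\theta<2 .
\]
So $c/\sqrt8\le x\le c\sqrt2$ for this instance. In this range
$x/3\le D\le x/\sqrt{2\pi}$, and hence $D\in[c/9,c]$.

On the other hand, $W$ has rank $3m<n$, so there is a unit vector
$e\in\ker\Sigma$. As $W\succeq0$, we have $\mu^Te=0$. Replace $\Sigma$ by
$\Sigma+\theta I$ and $\mu$ by $\mu+\theta^{1/4}e$. Then $x\ge c\,\theta^{-1/4}$,
and so $D\to1$ as $\theta\to0$.
\end{proof}

\paragraph{Leading Coefficients}
Let $\pt$ have level $r$, and let $f$ be analytic and not identically zero near
$W(\pt)$. Then $f$ is also not identically zero as a function of $(\xi,U,\tau)$
near $\pt$, because the map $(\xi,U,\tau)\mapsto W$ is a submersion wherever all
$\tau_j$ are nonzero. Expand
\[
  f=\sum_\nu c_\nu(\xi,U,\tau_1,\dots,\tau_r)\,
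  \tau_{r+1}^{\nu_{r+1}}\cdots\tau_s^{\nu_s}.
\]
Among the $\nu$ with $c_\nu\not\equiv0$, let $\nu(f)$ be the one that minimizes
$\nu_s$, then $\nu_{s-1}$, and so on. Write $f^{(r)}=c_{\nu(f)}$; in particular
$f^{(s)}=f$. By the identity theorem, $\nu(f)$ and $f^{(r)}$ are the same at all
nearby points of level $r$. For the same reason, at nearby points of level $r+1$
we have
\begin{equation}\label{eq:lift}
  f^{(r+1)}=\tau_{r+1}^{\nu_{r+1}(f)}\,\tilde f,
\end{equation}
where $\tilde f$ is an analytic function of $(\xi,U,\tau_1,\dots,\tau_{r+1})$
near $\pt$ that equals $f^{(r)}$ on $\tau_{r+1}=0$.

\begin{lemma}\label{lem:symmetry}
If $r<s$ and $f$ vanishes at all points of level $r$ near $\pt$, then
$\nu_{r+1}(f)\ge1$.
\end{lemma}

\begin{proof}
Up to a positive constant, $c_\nu$ is the derivative of $f$ with respect to $G$,
taken $\nu_j$ times in the direction $u_ju_j^T$ for each $j>r$, at
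$G=\sum_{j\le r}\tau_ju_ju_j^T$. It is thus a polynomial in $u_{r+1},\dots,u_s$.
If it vanishes near $\pt$, it therefore vanishes for all values of these vectors.
Permuting the entries of $\nu$ only permutes the vectors, so the set
$\{\nu:c_\nu\not\equiv0\}$ is closed under permutations. Minimality now forces
$\nu_{r+1}(f)\ge\dots\ge\nu_s(f)$. The hypothesis says that $\nu(f)\ne0$.
\end{proof}

\paragraph{Raising the Rank}
Let $F$ be a function of $(\xi,U,\tau_1,\dots,\tau_r)$. At a point of level $r$,
let $\Gamma(F)$ be the symmetric matrix of order $\min\{r,m\}$ with entries
\[
  \Gamma_{ii}=\frac{\partial F}{\partial\tau_i},\qquad
  \Gamma_{ij}=\Gamma_{ji}=\frac1{2\tau_i}\langle\nabla_{u_i}F,u_j\rangle
  \quad(i<j).
\]
If $r=s$ and $F$ depends only on $(\xi,G)$, the chain rule gives
\begin{equation}\label{eq:Gamma}
  \Gamma(F)=\bar U^T(\nabla_GF)\,\bar U,
\end{equation}
where $\bar U$ consists of the first $m$ columns of $U$, and $\nabla_GF$ is the
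symmetric gradient for the trace inner product. Fix a number $\Lambda\ge1$, which
will eventually tend to infinity.

\begin{definition}\label{def:cert}
A string $\rho$ is \emph{certified} at a point $\pt$ of level $r$ if there are a
sublist $\mathcal F$ of $\mathcal F_\rho(W(\pt))$ and weights $\alpha_f>0$ such
that $f^{(r)}(\pt)\ne0$ for all $f\in\mathcal F$, and the function
$F=\sum_{f\in\mathcal F}\alpha_f\log|f^{(r)}|$ has the following properties at
$\pt$:
\begin{enumerate}
\item every third-order partial derivative of $F$ with respect to the entries of
$\xi$ has absolute value less than $1$;
\item $\Gamma(F)\succ\Lambda I$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
Some string is certified at some point of level $s$.
\end{lemma}

\begin{proof}
We first show how a certificate is lifted by one level. Let $\rho$ be certified
at a point $\pt$ of level $r<s$, and put
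$\beta=\sum_{f\in\mathcal F}\alpha_f\nu_{r+1}(f)$. Let $\pt_\theta$ be obtained
from $\pt$ by setting $\tau_{r+1}=\theta>0$. We claim that
\begin{equation}\label{eq:claim}
  \text{if $r\ge m$ or $\beta>0$, then $\rho$ is certified at $\pt_\theta$ for all
  small $\theta$.}
\end{equation}
Keep the same sublist and weights. By \eqref{eq:lift}, each
$f^{(r+1)}(\pt_\theta)$ is nonzero, and the new function is
$\beta\log\tau_{r+1}+\tilde F$, where $\tilde F$ is analytic near $\pt$ and
equals $F$ on $\tau_{r+1}=0$. As $\theta\to0$, its derivatives in $\xi$ and the
old entries of $\Gamma$ converge to those of $F$ at $\pt$. This settles the case
$r\ge m$. If $r<m$, then $\Gamma$ gains a row and a column. The new off-diagonal
entries are $\frac1{2\tau_i}\langle\nabla_{u_i}\tilde F,u_{r+1}\rangle$ with
$i\le r$, and they stay bounded. The new diagonal entry is $\beta/\theta+O(1)$,
which tends to $+\infty$. Taking a Schur complement shows that
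$\Gamma\succ\Lambda I$ for small $\theta$, which proves \eqref{eq:claim}.

Next we show by induction that for each $r\le m$ there is a point of level $r$ at
which \emph{every} singular string is certified. For $r=0$, any point will do,
with empty sublists. Let $r<m$. The points of level $r$ with this property form a
relatively open set $\mathcal O$, because being regular and being certified are
both open conditions and there are finitely many strings. By the induction
hypothesis, $\mathcal O$ is nonempty.

For each string, record the step at which its obstruction occurs, or $N+1$ if it
is regular. Choose $\pt\in\mathcal O$ to maximize the sum of these integers. None
of them decreases under small perturbations, so all of them are constant on the
points of level $r$ near $\pt$. Hence the obstruction $f_\rho$ of each singular
string $\rho$ vanishes at all these points, and Lemma~\ref{lem:symmetry} gives
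$\nu_{r+1}(f_\rho)\ge1$. The finitely many analytic functions $f_\rho^{(r)}$ are
not identically zero. After moving $\pt$ slightly within level $r$, we may
therefore assume that none of them vanishes at $\pt$.

Now add a small positive multiple of $\log|f_\rho^{(r)}|$ to the certificate of
each singular $\rho$. The strict inequalities in Definition~\ref{def:cert} are
preserved, and each of these certificates now has $\beta>0$. By \eqref{eq:claim},
for small $\theta$ all the strings that are singular at $\pt$ are certified at
$\pt_\theta$. The other strings remain regular. This completes the induction.

By Lemma~\ref{lem:singular}, some string is singular, and hence certified, at the
point of level $m$ so obtained. Applying \eqref{eq:claim} another $s-m$ times
finishes the proof.
\end{proof}

\paragraph{Extracting a Matrix Product}
Let $X,Y,Z$ be $m\times m$ matrices of variables. In the ring of functions that
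are analytic near $X=Y=Z=0$, let $\mathcal J$ be the ideal generated by all
products of two (possibly equal) variables from the same matrix. Modulo
$\mathcal J$, each $f$ is the sum of a constant, linear parts $f_X,f_Y,f_Z$,
bilinear parts $f_{XY},f_{YZ},f_{XZ}$, and a trilinear part $f_{XYZ}$. The next
lemma is a version of the standard passage from circuits to tensor rank
\citep[cf.][]{BS83,BCS97}.

\begin{lemma}\label{lem:rank}
Suppose that $F$ is obtained from affine functions of $X,Y,Z$ by linear
combinations and $M$ gates. Each gate applies, to at most two earlier values, a
function that is analytic at their values at the origin. Then $F_{XYZ}$ has rank
at most $12M$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of products $f_Xg_Y$, $f_Yg_Z$ and $f_Xg_Z$, where $f$ and
$g$ are (possibly equal) operands of one gate. Then $|\Pi|\le12M$. We claim that
the bilinear parts of every value lie in the span of $\Pi$, and that its
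trilinear part has the form $\sum_{\pi\in\Pi}\pi\ell_\pi$, where $\ell_\pi$ is a
linear form in the matrix that does not occur in $\pi$.

The claim holds for affine functions and is preserved by linear combinations.
Modulo $\mathcal J$, a gate may be replaced by its Taylor polynomial of degree
three. The $XY$-part of its output is then a linear combination of terms $f_{XY}$
and $f_Xg_Y$, with $f,g$ among its operands, and similarly for the other bilinear
parts. The trilinear part is a linear combination of terms $f_{XYZ}$,
$f_{XY}g_Z$, $f_{YZ}g_X$, $f_{XZ}g_Y$ and $f_Xg_Yh_Z$, with $f,g,h$ among its
operands. The claim follows by induction, and it implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the string, the point $\pt$ and the function $F$ given by
Lemma~\ref{lem:cert}. As $\pt$ has level $s$, we have $F=\sum_f\alpha_f\log|f|$,
which is a function of $W$ alone. Each $f$ is nonzero at $W(\pt)$, and is computed
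by steps of the run that precede any obstruction. These steps are analytic gates,
once any square root of the zero function is replaced by the constant $0$.
Including the logarithms, $F$ is therefore computed near $W(\pt)$ by linear
combinations and at most $2N$ analytic gates.

Let $(A_0,B_0,G_0)$ be the coordinates of $W(\pt)$, and let $\Gamma=\Gamma(F)$
and $\bar U$ be evaluated at $\pt$. Define
\[
  \hat X=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},\qquad
  E=\begin{pmatrix}Y\bar U^T\\Z\Gamma^{-1}\bar U^T\end{pmatrix},\qquad
  R=\begin{pmatrix}A_0^{1/2}&A_0^{-1/2}B_0\\0&I\end{pmatrix},
\]
and substitute into $F$ the matrix
\[
  W(X,Y,Z)=R^T\begin{pmatrix}I+\hat X&E\\E^T&G_0\end{pmatrix}R .
\]
This matrix is affine in $X,Y,Z$ and equals $W(\pt)$ at the origin. By
Lemma~\ref{lem:rank}, the resulting trilinear part $F_{XYZ}$ has rank at most
$24N$.

We compute $F_{XYZ}$ in the coordinates $(\xi,G)$. The coordinates $\xi$ are
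entries of $W$, so they are affine in $X,Y,Z$. By \eqref{eq:region} and
$\|\Gamma^{-1}\|\le1/\Lambda$, the variables of $X$ and $Y$ occur in them with
coefficients $O_n(1)$, and those of $Z$ with coefficients $O_n(1/\Lambda)$.
Congruence by $R$ does not change the Schur complement $G$. Since the entries of
$E^TE$ and of $\hat X^2$ lie in $\mathcal J$, we get
\[
  G=G_0-E^T(I+\hat X)^{-1}E\equiv G_0+E^T\hat XE=G_0+C+C^T\pmod{\mathcal J},
\]
where $C=\bar UY^TXZ\Gamma^{-1}\bar U^T$. The entries of $C$ are already
trilinear, so their products with any variable lie in $\mathcal J$. Consequently,
only two terms of the Taylor series of $F$ contribute to $F_{XYZ}$: the term
linear in $G$, and the term cubic in $\xi$. By \eqref{eq:Gamma}, the first
contributes
\[
  2\tr\big((\nabla_GF)\,C\big)=2\tr(\Gamma Y^TXZ\Gamma^{-1})=2\tr(Y^TXZ).
\]
By the first property in Definition~\ref{def:cert}, the second contributes a
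trilinear form with coefficients $O_n(1/\Lambda)$.

Letting $\Lambda\to\infty$ shows that $\tr(Y^TXZ)$ is a limit of trilinear forms
of rank at most $24N$. Fact~\ref{fact:bini} now gives $24N\ge m^\omega$.
\end{proof}

\section{Conclusion}

In the real-RAM model, approximating the TV distance between Gaussians has the
same exponent as matrix multiplication, for every relative error between $2^{-n}$
and a constant. We have not determined the optimal dependence on $k$ when the
number of digits is much larger than the dimension, and we have not optimized the
polynomial in Theorem~\ref{thm:bit}. The lower bound uses nearly singular
covariance matrices with real entries, so it says nothing about well-conditioned
inputs or about bit complexity. It would also be interesting to know which other
continuous families admit an analogue of Lemma~\ref{lem:demod}.

\appendix

\paragraph{Structure of the Appendix}
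Appendix~\ref{app:exp} proves Proposition~\ref{prop:exp}.
Appendix~\ref{app:bit} implements the algorithm of Section~\ref{sec:alg} in
rational arithmetic, which proves Theorem~\ref{thm:bit}.

\section{Computing Exponentials and Moments}\label{app:exp}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
For the first part, let $s=\lceil\log_2(1+|y|)\rceil$. Since $|y/2^s|\le1$, the
first $O(K+s)$ terms of the exponential series give $e^{y/2^s}$ to relative error
$2^{-K-s-1}$. Squaring $s$ times gives $e^y$ to relative error at most
$(1+2^{-K-s-1})^{2^s}-1\le2^{-K}$.

For the second part, use the first to compute $e^{\pm\ii\theta}$ to within
$\zeta=2^{-K}/(8\,K!)$. This takes $O(K\log K+\log(2+|\theta|))$ operations.
Integration by parts gives
\[
  \ii\theta M_l+l\,M_{l-1}=e^{\ii\theta}-(-1)^le^{-\ii\theta}\qquad(l\ge0),
\]
where the second term on the left is absent for $l=0$. We use $O(K)$ steps of
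this recurrence. Let $e_l$ denote the error in the computed value of $M_l$.

If $|\theta|\ge1$, solve for $M_0,M_1,\dots,M_K$ in turn. Then $e_0\le2\zeta$ and
$e_l\le2\zeta+l\,e_{l-1}$, so
$e_l\le2\zeta\,l!\sum_{j\le l}1/j!\le6\zeta K!\le2^{-K}$.

If $|\theta|<1$, start with the value $0$ in place of $M_{2K+2}$ and solve
downwards. Then $e_{2K+2}\le2$ and $e_{l-1}\le(2\zeta+e_l)/l$. By induction,
$e_l\le2\zeta+2^{l-2K-1}$ for $l\ge1$, and hence $e_0\le4\zeta+2^{-2K}$. Again
$e_l\le2^{-K}$ for all $l\le K$.
\end{proof}

\section{The Algorithm in the Bit Complexity Model}\label{app:bit}

\begin{proof}[Proof of Theorem~\ref{thm:bit}]
Call a number \emph{short} if it lies in $\mathbb Q(\ii)$ and its length is
polynomial in the input length and $k$. We run the algorithm of
Section~\ref{sec:alg} with schoolbook polynomial arithmetic, and check that only
short numbers are needed.

Ranks, inverses, determinants and characteristic polynomials of rational matrices
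can be computed exactly in polynomial time. This takes care of singular
covariance matrices, and gives $\chi_0$ and $\chi_1$ exactly. By
\eqref{eq:vcomp}, we have $v=\frac14\log r+r'$ with short rationals $r\ge1$ and
$r'\ge0$. Since $v>0$, either $r>1$ or $r'>0$, so $\log(1/v)$ is at most a
polynomial in the input length. The logarithm of a positive rational can be
approximated in time polynomial in its length and in the number of bits required
\citep{Bre76}. We can therefore choose $\bar v$ and $\delta$ to be short
rationals. Then $\gamma$ and all the $t_j,T_j,h_j$ are short as well.

Next consider the power series operations. Suppose that $u(0)=0$, and that the
coefficients of $u$ up to degree $K$ lie in $Q^{-1}\mathbb Z[\ii]$ and have
modulus at most $B$, where $Q$ is a positive integer. Then the coefficients of
$1/(1+u)$, $\log(1+u)$ and $e^u$ up to degree $K$ lie in
$(K!\,Q^K)^{-1}\mathbb Z[\ii]$ and have modulus at most $(1+B)^K$. They can be
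computed in polynomial time from the truncated powers $u,\dots,u^K$. Each
interval of the grid needs only a constant number of these operations.

By \eqref{eq:psicomp}, the number $\ell$ enters $P_j$ only through the term
$\ii h_j\ell x/4$, which cancels in $P_j(x)-\ii\theta_jx$. Hence
$g_{j,0},\dots,g_{j,K}$ are short and are computed exactly. Moreover,
\[
  \theta_j-\tfrac14h_j\ell\qquad\text{and}\qquad
  y_j+\tfrac14\log r-\tfrac\ii4T_j\ell
\]
are short and are computed exactly. Approximate $\ell$ and $\log r$ by short
rationals to within $\gamma\delta$. Since $T_j\le2/\delta$, this changes each
$y_j$ and each $\theta_j$ by at most $\gamma$. The new $y_j$ is within $3\gamma$
of $\psi(T_j)$. Since $|M_l'|\le1$, the moments computed at the new $\theta_j$
are within $2\gamma$ of the true ones. These are exactly the hypotheses of
Lemma~\ref{lem:block}.

Because of the cutoff in that lemma, each exponential that we evaluate has an
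argument of modulus $2^{O(k)}$ with real part in $[-3K-1,1]$. It is needed to
$O(K\log K)$ significant bits. The method of Appendix~\ref{app:exp} provides a
short approximation in polynomial time, if after each of the $O(k)$ squarings we
round and keep $O(k)$ additional bits. The recurrence for the moments is linear,
has short coefficients and runs for $O(K)$ steps, so it can be carried out
exactly. The same is true of the final sums. The error analysis in the proof of
Theorem~\ref{thm:main} now applies without change.
\end{proof}

\end{document}
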